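\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cm}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\defect}{def}

\title[Tree models with any inputs, outputs, and leaks]{Identifiability of linear compartmental tree models with any number of inputs, outputs, and leaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bortner, Gross, Meshkat, Shiu, and Sullivant determined which bidirectional tree models with one input and one output are generically locally identifiable. We determine this for all bidirectional tree models, with no restriction on the number or location of the inputs, outputs, and leaks. If the subtrees spanned by the inputs and by the outputs meet, the model is identifiable exactly when its leaks can be joined to input or output compartments by vertex-disjoint paths. If the two subtrees are disjoint, the distance between them must in addition be at most an integer that is computed in one pass over the tree. More generally, we give a combinatorial formula for the dimension of the image of the coefficient map of every tree model. This answers the part of a question of Meshkat and Shiu that concerns trees.
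\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A linear compartmental model describes material that flows along the edges of a directed graph. The material is supplied at the inputs, measured at the outputs, and lost at the leaks. The model is \emph{generically locally identifiable}, or \emph{identifiable} for short, if noiseless data determine generic flow rates up to finitely many possibilities. One would like to read this property off the graph.

For models whose graph is a bidirectional tree, Bortner, Gross, Meshkat, Shiu, and Sullivant did so in the case of one input and one output. Such a model is identifiable precisely when it has at most one leak and the input and output are equal or adjacent \cite[Theorem 5.2]{BGMSS}. They raised the problem of allowing more inputs and outputs, and it was posed again in the survey of Meshkat and Shiu \cite[Question 5.2]{survey}.

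Our main theorem (Theorem~\ref{thm:main}) solves this problem. Call a compartment a \emph{terminal} if it is an input or an output. \emph{A tree model with at least one input and one output is identifiable if and only if}
\begin{enumerate}
\item \emph{its leaks can be joined to terminals by vertex-disjoint paths, and}
\item \emph{the subtree spanned by the inputs and the subtree spanned by the outputs either meet, or lie at a distance not exceeding the reach of the model.}
\end{enumerate}
The \emph{reach} is an integer given by a recursion from the leaves (Definition~\ref{def:reach}). It can be arbitrarily large with only three terminals, and it is not symmetric in the inputs and outputs. For an unidentifiable model, the theorem gives the exact number of undetermined degrees of freedom.

Several earlier results are related to ours. Cobelli \emph{et al.}\ studied catenary and mammillary models with input and output in one compartment \cite{cobelli}. For several terminals, Meshkat, Sullivant, and Eisenberg \cite{MSE} and Bortner and Meshkat \cite{BM} gave sufficient conditions in which every leak is at a terminal. The latter paper also bounds the number of leaks when there is one input or one output. More recently, Ahmed \emph{et al.}\ classified the identifiable directed-cycle models and computed the coefficients of catenary models \cite{cycle}, and Clemens \emph{et al.}\ analyzed individual parameters of mammillary models with one input and one output \cite{mam}. Gogishvili tabulated models with up to four compartments \cite{database}, and Ponce Carrion and Sullivant constructed input-output equations of lower order for models with several outputs \cite{PCS}.

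In \cite{BGMSS}, unidentifiability is detected by counting coefficients. With more terminals the coefficients satisfy many relations, so we compute the kernel of their Jacobian matrix directly. We use spectral coordinates that come from Duarte's work on inverse eigenvalue problems for trees \cite{duarte}. One part of the kernel comes from rescaling the state variables, as in \cite{MS}, and is governed by disjoint paths (Theorem~\ref{thm:gauge}). Such paths are a familiar tool for generic ranks of transfer matrices and for network identifiability \cite{woude,HGB}. To compute the other part, we let the side branches of a path become weakly coupled to it, and apply a general position theorem for paths (Theorem~\ref{thm:path}).

Section~\ref{sec:background} contains background. Sections~\ref{sec:leaks} and~\ref{sec:paths} prove the two supporting theorems. The classification is stated and proved in Section~\ref{sec:trees}, and Section~\ref{sec:discussion} lists remaining questions.

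\section{Background}\label{sec:background}

We follow the conventions of \cite{BGMSS}, and write $x^+=\max\{x,0\}$.

\subsection{Tree models and identifiability}

A \emph{tree model} $\cm=(T,In,Out,Leak)$ consists of a tree $T$ with $n$ vertices and three sets of vertices, of which $In$ and $Out$ are nonempty. Each edge $uv$ carries two parameters: the rate $a_{uv}$ of $v\to u$ and the rate $a_{vu}$ of $u\to v$. Each $v\in Leak$ carries a parameter $a_{0v}$, and we set $a_{0v}=0$ for all other $v$. The \emph{compartmental matrix} $A$ has entries
\[
A_{uv}=a_{uv}\quad (u\sim v),\qquad A_{vv}=-a_{0v}-\sum_{u\sim v}a_{uv},
\]
and zeros elsewhere. The dynamics are $x'=Ax+\mathbf u$, where $\mathbf u$ is supported on $In$, and one observes $y_o=x_o$ for $o\in Out$.

For a vertex set $C$, let $A_C$ be the principal submatrix on $C$, and let $\chi_C(s)=\det(sI-A_C)$. This polynomial depends only on the list $S_C$ consisting of the diagonal entries of $A_C$ and the products $b_{uv}=a_{uv}a_{vu}$ for edges $uv$ within $C$. We write $S=S_T$. Let $[v,w]$ be the path from $v$ to $w$, and let $\beta_{v\to w}$ be the product of the rates along it, with $\beta_{v\to v}=1$. For a subtree $C$, expanding a cofactor gives the standard formula
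\begin{equation}\label{eq:path}
\big((sI-A_C)^{-1}\big)_{wv}=\beta_{v\to w}\,\chi_{C-[v,w]}(s)/\chi_C(s).
\end{equation}
The input-output equations of \cite{MSE,BGMSS} therefore read
\[
\chi_T(d/dt)\,y_o=\sum_{i\in In}\beta_{i\to o}\,\chi_{T-[i,o]}(d/dt)\,\mathbf u_i\qquad(o\in Out).
\]
The \emph{coefficient map} sends the parameters to the coefficients of these equations. The \emph{defect} $\defect(\cm)$ is the dimension of the kernel of its Jacobian matrix at a generic point, so the image has dimension $2n-2+|Leak|-\defect(\cm)$. As in \cite[\S2.4]{BGMSS}, the model is \emph{identifiable} if $\defect(\cm)=0$. Tree models are strongly connected, so this agrees with the definition in terms of data \cite{OPT}.

We fix a parameter vector $\theta$ whose entries are positive and algebraically independent over $\Q$. Every matrix of rational functions over $\Q$ has its generic rank at such a point. A \emph{variation} $\delta$ is a tangent vector at $\theta$, and $\delta f$ is the derivative of $f$ along it. We also consider \emph{variations of $S_C$}. These are arbitrary vectors $\delta S_C$, which need not come from variations of the parameters.

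\subsection{Spectral coordinates}

A \emph{branch} with \emph{base} $u$ is a component $C$ of $T-u$. Its \emph{root} is the neighbor $v\in C$ of $u$. The \emph{parameters of $C$} are $a_{vu}$ and the parameters that occur in $A_C$. Let $\Lambda_C$ be the set of eigenvalues of $A_C$. The next lemma is an infinitesimal form of Duarte's construction \cite{duarte}; see also \cite{HMS}.

\begin{lemma}[Spectral coordinates]\label{lem:spectral}
Let $C$ be a branch with base $u$ and root $v$.
\begin{enumerate}
\item The eigenvalues of $A_C$ are simple and negative, disjoint branches have no common eigenvalue, and
\[
b_{uv}\frac{\chi_{C-v}(s)}{\chi_C(s)}=\sum_{\lambda\in\Lambda_C}\frac{\rho_\lambda}{s-\lambda}\qquad\text{with all }\rho_\lambda>0 .
\]
\item The maps $S_C\mapsto(\chi_C,\chi_{C-v})$ and $(S_C,b_{uv})\mapsto(\lambda,\rho_\lambda)_{\lambda\in\Lambda_C}$ have bijective derivatives.
\end{enumerate}
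The claim about $S_C\mapsto(\chi_C,\chi_{C-v})$ also holds for $C=T$ and any vertex $v$, and for any real tridiagonal matrix with positive off-diagonal entries and $v$ an end of its path.
\end{lemma}

\begin{proof}
The matrix $A_C$ is irreducibly diagonally dominant with negative diagonal, so its eigenvalues have negative real part. The matrices of disjoint branches depend on disjoint sets of parameters and can be scaled separately. Hence they generically share no eigenvalue.

For the rest, we use induction on $|C|$ and the Schur complement formula
\begin{equation}\label{eq:schur}
\frac{\chi_C(s)}{\chi_{C-v}(s)}=s-A_{vv}-\sum_D\sum_{\lambda\in\Lambda_D}\frac{\rho_\lambda}{s-\lambda},
\end{equation}
where $D$ runs over the components of $C-v$. The right side has $|C|-1$ distinct real poles and positive derivative elsewhere on $\R$. It thus has $|C|$ simple real zeros, at which its reciprocal has positive residues. This proves (1).

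If $\delta\chi_C=\delta\chi_{C-v}=0$, then \eqref{eq:schur} gives $\delta A_{vv}=0$ and $\delta\lambda=\delta\rho_\lambda=0$ for all its poles. By induction, $\delta S_C=0$. Source and target both have dimension $2|C|-1$, so the first derivative in (2) is bijective. The second follows by partial fractions. The same argument proves the last sentence.
\end{proof}

The polynomial $\chi_{T-[i,o]}$ is a product of pairwise coprime monic polynomials, one for each component of $T-[i,o]$. Call a branch \emph{visible} if it is such a component for some $i\in In$ and $o\in Out$. Then the kernel of the Jacobian matrix, which we call simply \emph{the kernel}, is given by
\begin{equation}\label{eq:kernel}
\delta\chi_T=0,\qquad \delta\chi_C=0\ \ (C\text{ visible}),\qquad \delta\beta_{i\to o}=0\ \ (i\in In,\ o\in Out).
\end{equation}

\section{Results on leaks and disjoint paths}\label{sec:leaks}

This section computes the part of the kernel on which $\delta S=0$.

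\subsection{Main result}

Let $\link(\cm)$ be the largest number of vertex-disjoint paths that each join a leak to a terminal. A path may consist of one vertex.

\begin{definition}\label{def:sign}
In a rooted tree, we define the \emph{sign} $\sigma(v)$ of a vertex recursively. The vertex $v$ is \emph{pinned} if it is a terminal or has a child of sign $1$. It is \emph{free} if it is a leak or has a child of sign $-1$. We set $\sigma(v)=1$ if $v$ is pinned and not free, $\sigma(v)=-1$ if $v$ is free and not pinned, and $\sigma(v)=0$ otherwise. A branch is \emph{positive}, \emph{neutral}, or \emph{negative} according to the sign of its root.
\end{definition}

A branch with a terminal and no leak is positive, and a branch with a leak and no terminal is negative.

\begin{theorem}[Disjoint paths]\label{thm:gauge}
The vectors in the kernel with $\delta S=0$ form a space of dimension $|Leak|-\link(\cm)$. For any choice of root of $T$, the number of vertices that are both pinned and free equals $\link(\cm)$.
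\end{theorem}

\subsection{Proof of Theorem~\ref{thm:gauge}}

Since $T$ is a tree, a variation fixes all the products $b_{vw}$ exactly when
\begin{equation}\label{eq:gauge}
\delta\log a_{wv}=h(w)-h(v)
\end{equation}
for some function $h$ on the vertices. In that case $\delta\log\beta_{v\to w}=h(w)-h(v)$. The variation also fixes $A_{vv}$ exactly when $\delta a_{0v}=-\Delta h(v)$, where
\[
\Delta h(v)=\sum_{w\sim v}a_{wv}\big(h(w)-h(v)\big).
\]
So every $h$ with $\Delta h=0$ outside $Leak$ defines a variation with $\delta S=0$, its \emph{gauge variation}. By \eqref{eq:kernel}, the space in Theorem~\ref{thm:gauge} is isomorphic to the space $H$ of such functions that vanish at all terminals.

For a branch $C$ with base $u$ and root $v$, let $H_C$ be the space of functions on $C\cup\{u\}$ that vanish at the terminals in $C$ and satisfy $\Delta h=0$ on $C\smallsetminus Leak$. They define gauge variations of the parameters of $C$. Put $j_C(h)=a_{vu}(h(v)-h(u))$, which is the resulting value of $\delta a_{vu}$.

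\begin{lemma}\label{lem:boundary}
The set of pairs $(h(u),j_C(h))$ with $h\in H_C$ is $\{0\}$ if $C$ is positive, and $\R^2$ if $C$ is negative. If $C$ is neutral, it is a line $j_C=-c_C\,h(u)$. Here $c_C$ is a rational function that involves no leak rates. It is positive if $C$ contains a terminal, and zero otherwise.
\end{lemma}

\begin{proof}
Assume the result for the components $D$ of $C-v$. If $v$ is pinned, then $h(v)=0$. Otherwise every value of $h(v)$ extends to all the $D$. The only remaining constraint, present when $v\notin Leak$, is
\[
a_{uv}\big(h(u)-h(v)\big)+\sum_D j_D(h)=0 .
\]
If $v$ is free, this constraint is absent or can be met by choosing $j_D$ for a negative $D$, so $h(u)$ is unrestricted. We get $\R^2$ if $v$ is not pinned, and the line with $c_C=a_{vu}$ if it is.

If $v$ is not free, then $\sum_Dj_D=-c\,h(v)$, where $c$ is the sum of $c_D$ over the neutral $D$. Thus $h(u)=(1+c/a_{uv})h(v)$. We get $\{0\}$ if $v$ is pinned. Otherwise all $D$ are neutral, $v$ is not a terminal, and we get the line with $c_C=a_{vu}c/(a_{uv}+c)$.
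\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $Z$ be the set of vertices that are both pinned and free. From each $z\in Z$, descend through vertices of sign $1$ to a terminal, and through vertices of sign $-1$ to a leak. This gives a path from a leak to a terminal. These paths are disjoint, because $z$ is the first vertex of sign $0$ at or above each vertex of its path. Conversely, suppose that a path from a leak to a terminal avoids $Z$. Climbing from its two ends, we find that its top vertex has both sign $1$ and sign $-1$, which is absurd. Hence $|Z|=\link(\cm)$.

Now root $T$ at a terminal. Let $N(v)$ be the number of children of $v$ of sign $-1$, plus one if $v\in Leak$. Suppose that $h$ vanishes at $v$ and at its parent, if there is one. By Lemma~\ref{lem:boundary}, the numbers $j_D(h)$ for the child branches $D$ of $v$ then range over a space of dimension $(N(v)-1)^+$. They are all zero exactly when $h$ vanishes at all children of $v$. By induction, $\dim H=\sum_v(N(v)-1)^+$.

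The root does not have sign $-1$, so $\sum_vN(v)=|Leak|+|\sigma^{-1}(-1)|$. The number of vertices with $N(v)>0$ is $|Z|+|\sigma^{-1}(-1)|$. Subtracting gives $\dim H=|Leak|-|Z|$.
\end{proof}

\section{Results on paths}\label{sec:paths}

This section shows that certain linear conditions on the isospectral variations of a path are as independent as possible.

\subsection{Main result}

Let $P$ be a path with $\ell\ge0$ edges and ends $p$ and $q$. Let $J$ be the compartmental matrix of a model on $P$. We write $\chi^J_C$ and $S(J)$ for the analogues of $\chi_C$ and $S$. For a variation $\omega\in\R^{2\ell+1}$ of $S(J)$ and a vertex $v$, define the rational function
\begin{equation}\label{eq:phi}
\varphi_v(s)=\partial_\omega\chi^J_{P-v}(s)\big/\chi^J_{P-v}(s).
\end{equation}
Call $\omega$ \emph{isospectral} if $\partial_\omega\chi^J_P=0$. By Lemma~\ref{lem:spectral}, the isospectral variations form a space of dimension $\ell$, on which $\omega\mapsto\varphi_q$ is injective.

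\begin{theorem}[General position]\label{thm:path}
Suppose that the parameters of $J$ are positive and algebraically independent over a field $\K\subseteq\R$. Take $r$ linearly independent homogeneous linear equations over $\K$ in the symbols $\varphi_p(x)$ and $\varphi_q(x)$, for $x\in\K$. Assume that either
\begin{enumerate}
\item there is exactly one leak, at $p$, and only the symbols $\varphi_q(x)$ occur; or
\item there is no leak, and $\ell\ge1$.
\end{enumerate}
Then the isospectral variations that satisfy the equations form a space of dimension $(\ell-r)^+$.
\end{theorem}

The proof shows that $\varphi_q$, and in case (2) also $\varphi_p$, has no pole in $\K$. Its last step is modeled on the uniform position principle for curves \cite[Chapter III]{ACGH}.

\subsection{Proof of Theorem~\ref{thm:path}}

By discarding or adding equations, it suffices to show that $\omega=0$ is the only solution when $r=\ell\ge1$. We use the following observation.

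\smallskip\noindent
$(*)$ \emph{If $\mu_1,\dots,\mu_\ell$ are algebraically independent over $\K$, then any $k\le\ell$ independent $\K$-linear combinations of evaluations at points of $\K$ remain independent on the span of the functions $1/(s-\mu_i)$.}
\smallskip

Indeed, applying the combinations to $1/(s-\mu)$ gives $k$ linearly independent rational functions of $\mu$. The determinant of their values at $k$ independent variables is therefore nonzero.

\emph{Case (1).} Working from $q$ toward $p$, we recover the $2\ell+1$ parameters rationally from $S(J)$. So the entries of $S(J)$ are algebraically independent over $\K$. By Lemma~\ref{lem:spectral}, so are the roots of $\chi^J_{P-q}$. Now $(*)$ gives $\varphi_q=0$, and hence $\omega=0$.

\emph{Case (2).} Put $f=\chi^J_{P-p}$, $g=\chi^J_{P-q}$, and $F=fg$. The Desnanot--Jacobi identity says that
\begin{equation}\label{eq:DJ}
F-\chi^J_P\,\chi^J_{P-p-q}=\prod_{uv}b_{uv}.
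\end{equation}
There is no leak, so $\chi^J_P(0)=0$. Thus $F(0)=\prod b_{uv}\neq0$, and $\chi^J_P$ divides $F-F(0)$. The continued fraction of $\chi^J_P/f$ recovers $S(J)$, and hence the $2\ell$ parameters. These are therefore algebraic over the field $\K(f,g)$ generated by the coefficients of $f$ and $g$. It follows that the roots $\mu_1,\dots,\mu_{2\ell}$ of $F$ are algebraically independent over $\K$. In particular, $F-F(0)$ has a set $\Omega$ of $2\ell-1$ distinct nonzero complex roots. Let $\Omega_0\subseteq\Omega$ consist of the $\ell$ nonzero roots of $\chi^J_P$.

For each complex polynomial $G$ of degree less than $2\ell$, we can write $G/F=\varphi_p+\varphi_q$ uniquely as a sum of proper fractions with denominators $f$ and $g$. Let $Y$ be the space of those $G$ for which this pair satisfies the given equations. It is defined over $\K(f,g)$. Applying $(*)$ to the $p$-parts and to the $q$-parts of the equations shows that $\dim Y=\ell$.

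We claim that $1\notin Y$. By symmetry, we may assume that some equation involves a symbol $\varphi_p(x)$. Let $\mu_1$ be a root of $f$, and substitute
\[
\frac1F=\sum_i\frac{1}{F'(\mu_i)(s-\mu_i)}
\]
into that equation. The result is a rational function of the $\mu_i$ in which exactly one term has a pole along $\mu_1=x$. It is therefore nonzero, as claimed.

For $\lambda\in\Omega$, let $e_\lambda(G)=G(\lambda)-G(0)$. A polynomial of degree less than $2\ell$ that is killed by every $e_\lambda$ is constant. Hence the $e_\lambda$ span the dual of $Y$, and some $\ell$-element set $\Omega_1\subseteq\Omega$ indexes a basis.

We show that $\Omega_0$ also indexes a basis. For any $\ell$-element set $\Omega'\subseteq\Omega$, we have $g=F(0)/f$ on $\Omega'\cup\{0\}$. So $g$ is the monic scalar multiple of the Lagrange interpolant of $1/f$ at these $\ell+1$ points. This expresses $g$ in terms of $f$ and $\Omega'$ by a rational formula that does not depend on the choice of $\Omega'$. By transcendence degree, the $\ell$ coefficients of $f$ and the $\ell$ elements of $\Omega'$ are algebraically independent over $\K$. There is thus a $\K$-isomorphism $\K(f,\Omega_1)\to\K(f,\Omega_0)$ that fixes $f$ and takes $\Omega_1$ to $\Omega_0$. It fixes $g$, and so it fixes a basis of $Y$. It carries the nonzero determinant for $\Omega_1$ to the determinant for $\Omega_0$.

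Finally, let $\omega$ be an isospectral solution. Then $G=\partial_\omega F$ lies in $Y$. Differentiating \eqref{eq:DJ} shows that $G$ has the same value at all roots of $\chi^J_P$, that is, $e_\lambda(G)=0$ for $\lambda\in\Omega_0$. Therefore $G=0$, so $\varphi_q=0$ and $\omega=0$. \qed

\section{Tree models}\label{sec:trees}

In this section we state the classification, derive some special cases, and then give the proof.

\subsection{Main results}

A tree model is \emph{overlapping} if the smallest subtree containing $In$ meets the smallest subtree containing $Out$. Otherwise it is \emph{separated}. In a separated model, the \emph{bridge} is the shortest path from the first subtree to the second. We denote its first vertex by $p$, its last vertex by $q$, and its number of edges by $\ell\ge1$.

Deleting the edges of the bridge leaves trees that we root at the bridge vertices. Children and signs always refer to this rooting. The inputs lie at or below $p$, and the outputs lie at or below $q$. A \emph{node} is a vertex that is a terminal or has at least two child branches containing terminals. In particular, $p$ and $q$ are nodes.

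The visible branches that contain terminals are exactly the child branches of nodes that contain terminals. The \emph{stem} of such a branch is the path from its root down to its first node, and may have length $0$. The other visible branches are the terminal-free child branches of vertices on the bridge or on a stem.

\begin{definition}[Reach]\label{def:reach}
In a separated model, we define integers $m(C)$ for visible branches and $m(z)$ for nodes, working upward from the leaves.
\begin{enumerate}
\item If $C$ has no terminal, then $m(C)=0$. Otherwise, let its stem have $k$ edges and end at the node $z$, and put
\[
m(C)=|C|-1-(k-m(z))^+ .
\]
We call such a branch \emph{rigid} if $k\le m(z)$.
\item A positive visible branch is \emph{active} if it lies below $q$, or if it contains a leak and is not rigid.
\item For a node $z$, let $t(z)$ be the number of its positive child branches, plus one if $z$ is a terminal. Let $t^*(z)$ be the number of its active child branches. Summing over all child branches $C$ of $z$, put
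\[
m(z)=\sum_Cm(C)+\min\{t^*(z),\,(t(z)-1)^+\}.
\]
\end{enumerate}
A leak is \emph{metered} if it lies in a rigid positive visible branch below $q$. Let $\Sigma$ be the sum of the signs of the bridge vertices, and put
\[
\eta=\begin{cases}1&\text{if every leak is metered (for instance, if $Leak=\emptyset$),}\\ \Sigma^+&\text{otherwise.}\end{cases}
\]
The \emph{reach} of the model is $m(p)+m(q)+\eta$.
\end{definition}

Among the bridge vertices only $p$ and $q$ can be pinned, so $\eta\le2$.

\begin{theorem}[Classification of identifiable tree models]\label{thm:main}
For every tree model $\cm$,
\[
\defect(\cm)=|Leak|-\link(\cm)+
\begin{cases}
0&\text{if $\cm$ is overlapping,}\\
\big(\ell-m(p)-m(q)-\eta\big)^+&\text{if $\cm$ is separated.}
\end{cases}
\]
In particular, $\cm$ is identifiable if and only if $\link(\cm)=|Leak|$ and, in the separated case, $\ell\le m(p)+m(q)+\eta$.
\end{theorem}

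The proof occupies Sections~\ref{sec:attach}--\ref{sec:proof}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,c/.style={circle,draw,inner sep=2.5pt}]
\node[c] (1) at (0,.6) {1};
\node[c] (2) at (0,-.6) {2};
\foreach \i in {3,...,9} {\node[c] (\i) at (\i-2,0) {\i};}
\foreach \i/\j in {1/3,2/3,7/8,8/9} {\draw[<->] (\i)--(\j);}
\foreach \i/\j in {3/4,4/5,5/6,6/7} {\draw[<->,very thick] (\i)--(\j);}
\node (ia) at (-1,.6) {in}; \node (ib) at (-1,-.6) {in};
\draw[->] (ia)--(1); \draw[->] (ib)--(2);
\draw[->] (1)--(.5,1.1) node[right] {$a_{01}$};
\draw (7)--(5,.6); \draw (5,.66) circle (.06);
\draw (8)--(6,.6); \draw (6,.66) circle (.06);
\node at (1,-.5) {$p$}; \node at (5,-.5) {$q$};
\end{tikzpicture}
\caption{A separated model with $In=\{1,2\}$, $Out=\{7,8\}$, and $Leak=\{1\}$. The bridge is drawn in bold.}
\label{fig:example}
\end{figure}

\begin{example}
In Figure~\ref{fig:example}, we have $\ell=4$ and $\link(\cm)=1$. The vertices $2,3,7,8$ have sign $1$, and the others have sign $0$. The branch $\{8,9\}$ is rigid and active, so $m(q)=1+1=2$. Also $m(p)=0$ and $\eta=2$. The model is therefore identifiable.

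Without the leak we have $\eta=1$, and the model is unidentifiable. So the conjecture that deleting the only leak preserves identifiability \cite[Conjecture 4.5]{GHMS}, which Gogishvili disproved using graphs that contain a triangle \cite{database}, fails for trees as well.
\end{example}

The first corollary recovers \cite[Theorem 5.2]{BGMSS}, together with the defect.

\begin{corollary}[One input and one output]\label{cor:siso}
If $\cm$ has one input and one output, at distance $\ell\ge0$, then $\defect(\cm)=(|Leak|-1)^++(\ell-1)^+$.
\end{corollary}

\begin{proof}
The case $\ell=0$ is immediate. For $\ell\ge1$, let $k$ be the number of bridge vertices with a leak at or below them. Then $m(p)=m(q)=0$ and $\link(\cm)=\min\{k,2\}$. Moreover, $\eta=1$ if $k\le1$, and $\eta=0$ otherwise.
\end{proof}

One more terminal can increase the allowed distance to about $n/2$. This parallels Hochstadt's theorem on recovering a Jacobi matrix from its spectrum and half of its entries \cite{hochstadt}.

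\begin{corollary}[Catenary models with three terminals]
Let $T$ be the path $1,2,\dots,n$ with no leaks, and let $2\le k<n$. The model with $In=\{1\}$ and $Out=\{k,k+1\}$ is identifiable if and only if $2k\le n+2$. With $In$ and $Out$ exchanged, it is identifiable if and only if $2k\le n+1$.
\end{corollary}

\begin{proof}
Here $\ell=k-1$ and $\eta=1$. The branch $C=\{k+1,\dots,n\}$ is rigid, with $m(C)=n-k-1$. It is active in the first model only.
\end{proof}

\begin{corollary}[Classification of identifiable mammillary models]
Let $T$ be a star with $n\ge3$, and let $L$ be the set of leaks that are not at terminal leaves. The model is identifiable if and only if $|L|\le1$, $|Leak|\le|In\cup Out|$, and none of the following holds:
\begin{enumerate}
\item $In$ and $Out$ are distinct single leaves;
\item one of $In$ and $Out$ is a single leaf not in the other, and $|Leak|=|In\cup Out|$;
\item $Out$ is a single leaf that is a leak but not an input, and $|L|=1$.
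\end{enumerate}
\end{corollary}

\begin{proof}
Every path from $L$ to a terminal contains the center $z$, so the two inequalities together say that $\link(\cm)=|Leak|$. Assume that they hold. The model is separated exactly when one of $In$ and $Out$ is a single leaf $w$ not in the other. Case (1) is covered by Corollary~\ref{cor:siso}.

In the other separated models the bridge is the edge $wz$, and no leak is metered. With $t=t(z)$, we have
\[
|In\cup Out|-|Leak|=\sigma(w)+t-|L|,\qquad \Sigma=\sigma(w)+\min\{t,1\}-|L|.
\]
Also $m(w)=0$, while $m(z)=(t-1)^+$ if $w$ is the input and $m(z)=0$ if $w$ is the output. So the reach is $0$ exactly in cases (2) and (3).
\end{proof}

\subsection{Attachments and weak coupling}\label{sec:attach}

Until the final step of the proof, we assume that $\cm$ is separated. A \emph{spine} is the bridge or a stem. The \emph{attachment} at a vertex $v$ of a spine consists of the leak at $v$, if any, and the child branches of $v$ that avoid the spine. These \emph{attached branches} are visible, and they contain no terminal unless $v$ is a node.

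For a visible branch $C$ with base $u$, let $X_C$ be the space of variations of its parameters with the following two properties:
\begin{itemize}
\item $\delta\chi_D=0$ for every visible $D\subseteq C$;
\item $\delta\log\beta_{w\to u}$ (if $C$ is below $p$) or $\delta\log\beta_{u\to w}$ (if $C$ is below $q$) has the same value $\gamma_C$ for all terminals $w\in C$.
\end{itemize}
For a spine vertex $v$, let $X_v$ be the space of variations of its attachment that lie in $X_C$ for each attached $C$, and for which the numbers $\gamma_C$ have a common value $\gamma_v$. If $v$ is a terminal, we require $\gamma_v=0$. Thus $\gamma_v$ is defined when $v$ is a node. By \eqref{eq:kernel}, a variation lies in the kernel if and only if it restricts to an element of $X_v$ at every bridge vertex, $\delta\chi_T=0$, and
\begin{equation}\label{eq:gain}
\gamma_p+\delta\log\beta_{p\to q}+\gamma_q=0 .
\end{equation}

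Put $\xi_\lambda=\delta\log\rho_\lambda$, and let $\Lambda_v$ be the union of the sets $\Lambda_C$ for $C$ attached at $v$. We write $\xi_C$ and $\xi_v$ for the vectors of the $\xi_\lambda$ indexed by $\Lambda_C$ and $\Lambda_v$. Let $\Xi_C\subseteq\R^{\Lambda_C}$ and $\Xi_v\subseteq\R^{\Lambda_v}$ be the images of $X_C$ and $X_v$ under these maps.

The \emph{effective leak} of a branch $C$ with base $u$ and root $v$ is
\[
\kappa_C=a_{vu}+\sum_{\lambda\in\Lambda_C}\rho_\lambda/\lambda .
\]
Let $x$ be $a_{vu}$ times column $v$ of $(-A_C)^{-1}$, so that $\kappa_C=a_{vu}-a_{uv}x_v$. Summing the entries of $-A_Cx$ and using \eqref{eq:path}, we obtain
\begin{equation}\label{eq:flux}
\kappa_C=\sum_{w\in C}a_{0w}x_w,\qquad x_w=\beta_{u\to w}\,\frac{\chi_{C-[v,w]}(0)}{\chi_C(0)}>0 .
\end{equation}
So $\kappa_C$ is positive if $C$ has a leak, and identically zero otherwise. For a spine vertex $v$, put $\kappa_v=a_{0v}+\sum_C\kappa_C$, summing over the attached branches.

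\begin{lemma}\label{lem:basic}
Let $C$ be a visible branch with base $u$ and root $v$, and let $z$ be a node.
\begin{enumerate}
\item If $C$ has no terminal, then $\Xi_C=\R^{\Lambda_C}$.
\item The \emph{scaling} $\delta\log a_{vu}=1$, with all other parameters fixed, lies in $X_C$. It has $\xi_C=(1,\dots,1)$ and $\delta\kappa_C=\kappa_C$. It has $\gamma_C=0$ below $p$, and $\gamma_C=1$ below $q$.
\item The elements of $X_C$ with $\xi_C=0$ are the gauge variations of the functions $h\in H_C$. They have $\delta\kappa_C=j_C(h)$. They have $\gamma_C=h(u)$ below $p$, and $\gamma_C=-h(u)$ below $q$.
\item If $C$ is positive, then $\gamma_C$ and $\delta\kappa_C$ are linear functions of $\xi_C$ on $X_C$.
\item On $X_z$ we have $\gamma_z=\Gamma_z(\xi_z)$ if $z$ is pinned, and $\delta\kappa_z=K_z(\xi_z,\gamma_z)$ if $z$ is not free, for suitable linear functions $\Gamma_z$ and $K_z$.
\end{enumerate}
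\end{lemma}

\begin{proof}
Every variation of $(S_C,b_{uv})$ comes from a variation of the parameters. Indeed, working upward, we adjust the rate from each vertex to its parent to obtain the diagonal entry, and then adjust the opposite rate to obtain the product $b$. With Lemma~\ref{lem:spectral}, this gives (1). Part (2) holds because $a_{vu}$ does not occur in $A_C$. In (3), Lemma~\ref{lem:spectral} shows that $\xi_C=0$ means $\delta S_C=0$ and $\delta b_{uv}=0$. Finally, (3) and Lemma~\ref{lem:boundary} show that each quantity in (4) and (5) vanishes whenever its stated arguments vanish.
\end{proof}

Now fix a spine $P$. Let $B=T$ if $P$ is the bridge, and otherwise let $B$ be the branch with stem $P$. The \emph{exit rates} at $v\in P$ are $a_{0v}$ and the rates from $v$ into attached branches. Let $J$ be obtained from $A_P$ by setting all exit rates to zero. If $P$ is the bridge, then $J$ is the matrix of a path with no leak. If $P$ is a stem, then $J$ is the matrix of a path with one leak, namely the flow from the root of $B$ to its base.

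Let $\K$ be the field generated by the parameters of the attachments along $P$ and by the sets $\Lambda_v$ for $v\in P$. The spaces $\Xi_v$ are defined over $\K$, and $\Gamma_z$ and $K_z$ can be chosen over $\K$. The parameters of $J$ are algebraically independent over $\K$, so Theorem~\ref{thm:path} applies.

Put $J'=J-\operatorname{diag}(\kappa_v)$. Taking the Schur complement of the attached branches $D$ gives
\begin{equation}\label{eq:R}
R(s):=\frac{\chi_B(s)}{\prod_D\chi_D(s)}=\det\Big(sI-J'-\operatorname{diag}\Big(\sum_{\lambda\in\Lambda_v}\frac{\rho_\lambda\,s}{\lambda(s-\lambda)}\Big)\Big).
\end{equation}
Let $N_B$ be the space of variations of $S_B$ with $\delta\chi_B=0$, with $\delta\chi_D=0$ for every attached $D$, and with $\xi_v\in\Xi_v$ for every $v\in P$. By Lemma~\ref{lem:basic}(1), the last condition matters only at nodes. Counting $2|B|-1$ unknowns against these equations gives
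\begin{equation}\label{eq:count}
\dim N_B\ \ge\ |P|-1-\sum_{\text{nodes }z\in P}\operatorname{codim}\Xi_z .
\end{equation}
Since $J'_{vv}=A_{vv}-\sum_{\lambda\in\Lambda_v}\rho_\lambda/\lambda$, an element of $N_B$ induces a variation $\omega$ of $S(J')$. By Lemma~\ref{lem:spectral}, the element is determined by $(\omega,\xi)$.

For rational $\eps>0$, let $\theta(\eps)$ be obtained from $\theta$ by multiplying the exit rates at each $v\in P$ by $\eps_v\in\{\eps,\eps^2\}$. We take $\eps_v=\eps$ unless we say otherwise. The entries of $\theta(\eps)$ are again algebraically independent. In the coordinates $\delta\log a$, the spaces $X_v$ and the maps $\xi_v$ and $\gamma_v$ do not depend on $\eps$. Neither do $J$ and $\Lambda_v$. The quantities $\kappa_v$, $\delta\kappa_v$, and $\rho_\lambda$ for $\lambda\in\Lambda_v$ are multiplied by $\eps_v$.

\begin{lemma}[Weak coupling]\label{lem:weak}
Let $(\omega,\xi)$ be a limit of elements of $N_B$ at the points $\theta(\eps)$, along a sequence $\eps\to0$. Then $\omega$ is an isospectral variation of $S(J)$, and, with $\varphi_v$ as in \eqref{eq:phi},
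\[
\xi_\lambda=-\varphi_v(\lambda)\qquad(v\in P,\ \lambda\in\Lambda_v).
\]
\end{lemma}

\begin{proof}
The sets $\Lambda_v$ are disjoint. So, by \eqref{eq:R}, the polynomial part of $R$ and its residue at $\lambda\in\Lambda_v$ have the forms
\[
\chi^{J'}_P(s)+\cdots\qquad\text{and}\qquad-\rho_\lambda\big(\chi^{J'}_{P-v}(\lambda)+\cdots\big).
\]
The omitted terms are polynomials in $s$, $S(J')$, and the $\rho$'s, with coefficients that depend only on the $\lambda$'s, and each term is divisible by some $\rho$. On $N_B$ we have $\delta R=0$ and $\delta\lambda=0$. As $\eps\to0$, we have $J'\to J$, while $\rho$ and $\delta\rho=\rho\xi$ tend to $0$. Differentiate the polynomial part, take the logarithmic derivative of the residue, and pass to the limit. Here $\chi^J_{P-v}(\lambda)\neq0$, because it is a polynomial over $\K$ in the parameters of $J$ with constant term $\lambda^{|P|-1}\ne0$.
\end{proof}

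We use this lemma together with compactness of the Grassmannian. A family of $d$-dimensional subspaces of a fixed space has a $d$-dimensional \emph{limit space} along some sequence $\eps\to0$, and each vector of that space is a limit of vectors from the family.

\subsection{The conditions imposed by a branch}

The next two results explain the terms in Definition~\ref{def:reach}.

\begin{proposition}\label{prop:branch}
For every node $z$ and visible branch $B$, we have $\operatorname{codim}\Xi_z=m(z)$ and $\operatorname{codim}\Xi_B=m(B)$. If $B$ is positive, then $\gamma_B$ is nonzero on $X_B$ if and only if $B$ is active.
\end{proposition}

\begin{proof}
We use induction from the leaves. Lemma~\ref{lem:basic}(1) covers terminal-free branches.

\emph{Nodes.} Take $\xi_C\in\Xi_C$ for each child branch $C$ of $z$. If $C$ contains a terminal and is not positive, then a gauge variation changes $\gamma_C$ arbitrarily without changing $\xi_C$, by Lemma~\ref{lem:boundary}. So $(\xi_C)_C$ lies in $\Xi_z$ exactly when $t(z)$ numbers agree: the values $\gamma_C$ for positive $C$, and $0$ if $z$ is a terminal. Of these, $t^*(z)$ are nonzero linear forms in disjoint sets of variables, and the rest are zero. Equating them imposes $\min\{t^*(z),(t(z)-1)^+\}$ independent conditions. Hence $\operatorname{codim}\Xi_z=m(z)$.

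\emph{Branches.} Let $B$ have base $u$ and a stem $P$ with $k$ edges, ending at $z$. The map $\delta\mapsto\delta S_B$ sends $X_B$ onto $N_B$. To lift an element of $N_B$, choose elements of the spaces $X_v$ with the given $\xi_v$. By Lemma~\ref{lem:spectral}, they induce the given variation on the attached branches and their attaching edges. Then adjust the rates on $P$ from $z$ upward, as in the proof of Lemma~\ref{lem:basic}(1).

By Lemma~\ref{lem:weak}, a limit space of $N_B$ embeds in the space of isospectral $\omega$ with $(\varphi_z(\lambda))_{\lambda\in\Lambda_z}\in\Xi_z$. These are $m(z)$ independent equations. Theorem~\ref{thm:path}(1) and \eqref{eq:count} give
\[
\dim N_B=(k-m(z))^+ .
\]
The product $b$ on the edge from $u$ to the root can be varied independently by scaling. So $\dim\Xi_B=1+\dim N_B$ by Lemma~\ref{lem:spectral}, and $\operatorname{codim}\Xi_B=m(B)$. The argument also shows the following.

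\smallskip\noindent
$(\dagger)$ \emph{If $B$ is rigid, then $\Xi_B$ is spanned by $(1,\dots,1)$. If $B$ is not rigid, then a limit space of $N_B$ satisfies no equation over $\K$ in the symbols $\varphi_z(x)$ that is independent of the equations of $\Xi_z$.}
\smallskip

\emph{Active branches.} Let $B$ be positive. Then every vertex of $P$ has sign $1$. In particular, $z$ is pinned and not free, and all leaks of $B$ lie below $z$. If $B$ is below $q$, the scaling has $\gamma_B=1$.

Suppose that $B$ is below $p$. By \eqref{eq:R} and the matrix-tree theorem, $R(0)=\beta_{z\to u}+\kappa_z\chi^J_{P-z}(0)$. Also, $J'$ and $J$ agree on $P-z$. Since $\delta R(0)=0$ and $\gamma_B=\gamma_z+\delta\log\beta_{z\to u}$, we obtain
\begin{equation}\label{eq:input}
\gamma_B=\Gamma_z(\xi_z)-\frac{\chi^J_{P-z}(0)}{\beta_{z\to u}}\big(\delta\kappa_z+\kappa_z\varphi_z(0)\big).
\end{equation}
If $B$ has no leak, then the second term vanishes. So does the first, because $z$ is a terminal or has a positive child branch that is not active. If $B$ is rigid, then $\gamma_B=0$ by $(\dagger)$ and Lemma~\ref{lem:basic}(2) and (4).

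Finally, let $B$ contain a leak and not be rigid, and suppose that $\gamma_B$ vanishes on $X_B$. This is a rank condition over $\Q$, so it holds at every $\theta(\eps)$. At that point, the second term of \eqref{eq:input} acquires a factor $\eps$. If $\Gamma_z$ is nonzero on $\Xi_z$, the limit space satisfies the additional equation $\Gamma_z(\xi_z)=0$. Otherwise we divide by $\eps$, and the limit space satisfies $K_z(\xi_z,0)+\kappa_z\varphi_z(0)=0$. This too is an additional equation, because $\kappa_z>0$ and $0\notin\Lambda_z$. Both cases contradict $(\dagger)$.
\end{proof}

For a node $z$ at or below $q$, and a visible branch $B$ below $q$ that contains a terminal, define the linear forms
\[
E_z=\delta\kappa_z-\kappa_z\gamma_z\ \text{ on }X_z,\qquad E_B=\delta\kappa_B-\kappa_B\gamma_B\ \text{ on }X_B .
\]

\begin{lemma}[Metered leaks]\label{lem:metered}
The form $E_q$ is zero if and only if every leak at or below $q$ is metered. If every leak of $\cm$ is metered, then $\Sigma=2$.
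\end{lemma}

\begin{proof}
Call a branch, or the attachment at a node, \emph{covered} if each of its leaks lies in a rigid positive visible branch contained in it. In that case no vertex of it outside those positive branches is free, by induction from the leaves. So a covered branch with a terminal is positive, and a node with covered attachment has sign $1$. If every leak of $\cm$ is metered, it follows that $p$ and $q$ have sign $1$ and the other bridge vertices have sign $0$.

We show by induction that $E_z=0$ exactly when the attachment at $z$ is covered, and that $E_B=0$ exactly when $B$ is covered.

Suppose that $z$ is a leak, or has a terminal-free child branch with a leak. Then its attachment is not covered, and we can change $\kappa_z$ while keeping $\gamma_z=0$, so $E_z\ne0$. Otherwise $E_z=\sum_CE_C$, summed over the child branches with terminals. The scaling of $C$ has $E_C=0$ and $\gamma_C=1$, so any element of $X_C$ can be adjusted to have $\gamma_C=0$ without changing $E_C$. Hence $E_z=0$ exactly when all $E_C=0$, as required.

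Suppose that $B$ is not positive, and hence not covered. If $B$ is negative, then $E_B$ is nonzero on a gauge variation. If $B$ is neutral, a gauge variation with value $1$ at the base has $E_B=\kappa_B-c_B$. This is nonzero, because $c_B>0$ involves no leak rates, whereas $\kappa_B$ vanishes when the leak rates do.

Suppose that $B$ is positive. If it is rigid, then it is covered, and $E_B=0$ by $(\dagger)$ and Lemma~\ref{lem:basic}(2) and (4). If it is not rigid, let its stem end at $z$. Then $B$ is covered exactly when the attachment at $z$ is. All leaks of $B$ lie below $z$, so \eqref{eq:flux} gives $\kappa_B=x_z\kappa_z$ and $\delta\log x_z=\gamma_B-\gamma_z$. Thus $E_B=x_zE_z$, and $E_z=0$ implies $E_B=0$. If $E_z\neq0$, then it is a nonzero linear function of $\xi_z\in\Xi_z$, by Lemma~\ref{lem:basic}(5). The vanishing of $E_B$ at $\theta$, and hence at every $\theta(\eps)$, would then contradict $(\dagger)$.
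\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $P$ be the bridge, and let $N\subseteq N_T$ be the image of the kernel under $\delta\mapsto\delta S$. We bound $\dim N$ from both sides. If no bridge vertex is free, then $\kappa_v=0$ at the interior vertices of $P$. In that case \eqref{eq:R} and the matrix-tree theorem give
\begin{equation}\label{eq:conservation}
R(0)=\kappa_p\,\beta_{q\to p}+\kappa_q\,\beta_{p\to q}+\kappa_p\kappa_q\,\chi^J_{P-p-q}(0).
\end{equation}
If there is no leak at or below $p$, then $p$ is pinned, and $\gamma_p=0$ on $X_p$ by Proposition~\ref{prop:branch}. We then take $\Gamma_p=0$.

\begin{lemma}\label{lem:lower}
We have $\dim N\ge\ell-m(p)-m(q)-\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:count} and Proposition~\ref{prop:branch}, it suffices to show that $N$ has codimension at most $\eta$ in $N_T$. Given an element of $N_T$, choose, linearly in that element, vectors in the spaces $X_v$ with the given $\xi_v$, and variations of the bridge rates with the given $\delta b$. It remains to correct the values $\delta A_{vv}$ for $v\in P$ and to satisfy \eqref{eq:gain}. If an end of $P$ is not pinned, we first use a gauge variation of its attachment to make \eqref{eq:gain} hold.

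For a function $h$ on $P$, add the variation \eqref{eq:gauge} on the bridge edges. At each unpinned end, also extend $h$ to an element of $H_D$ on every attached branch $D$, and add its gauge variation. The left side of \eqref{eq:gain} changes by $h(q)-h(p)$, with the terms for unpinned ends omitted. At a vertex $v$ that is not free, $-\delta A_{vv}$ changes by
\[
\mathcal Lh(v)=\sum_{w\in P,\ w\sim v}a_{wv}\big(h(w)-h(v)\big)-c_v\,h(v).
\]
Here $c_v>0$ if $v$ is an unpinned end, by Lemma~\ref{lem:boundary}, and $c_v=0$ otherwise. At a free vertex, we can change $\delta A_{vv}$ at will through the leak or a negative branch, without affecting \eqref{eq:gain} or the rest of $\delta S$.

So it suffices to solve a linear system that prescribes $h$ at the pinned ends and $\mathcal Lh$ at the vertices that are not free. It has $\ell+1$ unknowns and $\ell+1+\Sigma$ equations. We claim that it has full rank.

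Suppose that $\Sigma\ge0$, and let $h$ solve the homogeneous system. Starting at a pinned end, the equations force $h=0$ up to and including the nearest free vertex. There are at least as many pinned ends as free vertices, so $h$ vanishes at every free vertex. If $h$ had a positive maximum, the equations would propagate this value along all of $P$. Then $p$ would be neither pinned nor free, and $\mathcal Lh(p)=-c_ph(p)\neq0$. The same applies to $-h$, so $h=0$. If $\Sigma<0$, add equations of the same form, with $c_v=1$, at $-\Sigma$ of the free vertices. The same argument shows that the resulting square system is invertible. This proves the claim.

Thus $N$ has codimension at most $\Sigma^+$ in $N_T$, and we are done unless every leak is metered. In that case both ends are pinned, no bridge vertex is free, and $\kappa_p=0$. Omit the equation for $\mathcal Lh(q)$, as though $q$ were free. By the claim, the remaining system is solvable on a subspace of $N_T$ of codimension at most one. The resulting variation satisfies \eqref{eq:gain} and induces the given $\delta S$, except that $\delta A_{qq}$ may be off by some number $\tau$. It therefore has $\delta\chi_T(0)=-\tau\chi_{T-q}(0)$. On the other hand, \eqref{eq:conservation}, \eqref{eq:gain}, and $\gamma_p=0$ give $\delta R(0)=\beta_{p\to q}E_q$, which is zero by Lemma~\ref{lem:metered}. So $\delta\chi_T(0)=0$. As $\chi_{T-q}(0)\ne0$, we conclude that $\tau=0$.
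\end{proof}

\begin{lemma}\label{lem:upper}
We have $\dim N\le(\ell-m(p)-m(q)-\eta)^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weak}, a limit space of $N$ embeds in the space of isospectral $\omega$ that satisfy the $m(p)+m(q)$ independent equations
\begin{equation}\label{eq:first}
(\varphi_p(\lambda))_{\lambda\in\Lambda_p}\in\Xi_p,\qquad(\varphi_q(\lambda))_{\lambda\in\Lambda_q}\in\Xi_q .
\end{equation}
If $\eta=0$, Theorem~\ref{thm:path}(2) finishes the proof. Assume that $\eta\ge1$. Then $\Sigma\ge1$, so at least one end is pinned and at most one bridge vertex is free.

We now record more coordinates. For a kernel vector at $\theta(\eps)$, record $\xi$, $\gamma_p$, $\gamma_q$, the variations of the bridge rates, and the numbers $k_v$ for $v\in P$. Here $k_v=\delta\kappa_v$ if $v$ is free, and $k_v=\delta\kappa_v/\eps_v$ otherwise. These coordinates determine $(\omega,\xi)$, so they range over a space of dimension at least $\dim N$. Consider a limit space. At an end $z$ that is not free we have $k_z=K_z(\xi_z,\gamma_z)$, and at an interior vertex that is not free we have $k_v=0$.

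In the limit, $\omega$ equals $\delta S(J)$, except that $k_v$ is subtracted from the diagonal entry at a free vertex $v$. Since $\det J$ vanishes identically and $\omega$ is isospectral, we have $k_v\chi^J_{P-v}(0)=0$ at such a vertex. But $\chi^J_{P-v}(0)=\beta_{p\to v}\beta_{q\to v}\neq0$, so $k_v=0$. Hence $\omega=\delta S(J)$. It follows that $\omega$ determines the variations of the bridge rates, and that
\[
\delta\log\beta_{p\to q}=\varphi_q(0),\qquad\delta\log\beta_{q\to p}=\varphi_p(0).
\]
It also determines $\xi$ by Lemma~\ref{lem:weak}, then $\gamma$ at a pinned end, then $\gamma$ at the other end by \eqref{eq:gain}, and then all $k_v$. So the limit space again embeds in the isospectral variations. By Theorem~\ref{thm:path}(2), it suffices to find $\eta$ further independent equations.

If both ends are pinned, then \eqref{eq:gain} becomes
\begin{equation}\label{eq:second}
\Gamma_p(\xi_p)+\Gamma_q(\xi_q)+\varphi_q(0)=0 .
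\end{equation}
This is independent of \eqref{eq:first}, because it involves $\varphi_q(0)$.

If no bridge vertex is free and some leak is not metered, we obtain another equation from $\delta R(0)=0$ and \eqref{eq:conservation}. There are two cases.

\emph{Case $\kappa_p>0$.} Take $\eps_p=\eps$ and $\eps_q=\eps^2$. Dividing by $\eps$ and passing to the limit gives
\[
K_p(\xi_p,\gamma_p)+\kappa_p\varphi_p(0)=0 .
\]
Here $\gamma_p=\Gamma_p(\xi_p)$ if $p$ is pinned, and $\gamma_p=-\Gamma_q(\xi_q)-\varphi_q(0)$ otherwise. This is the only equation that involves $\varphi_p(0)$, so it is independent of the others.

\emph{Case $\kappa_p=0$.} Now $\gamma_p=0$, so $\gamma_q=-\varphi_q(0)$, and the equation is
\[
K_q(\xi_q,\gamma_q)-\kappa_q\gamma_q=0 .
\]
The vector $(\xi_q,\gamma_q)$ consists of the symbols $-\varphi_q(x)$ for $x\in\Lambda_q\cup\{0\}$. The earlier equations in these symbols say that $\xi_q\in\Xi_q$ and, if $q$ is pinned, that $\gamma_q=\Gamma_q(\xi_q)$. They cut out exactly the image of $X_q$ under $(\xi_q,\gamma_q)$, since gauge variations make $\gamma_q$ arbitrary when $q$ is not pinned. On that image the new left side is $E_q$, which is nonzero by Lemma~\ref{lem:metered}. So the new equation is again independent.

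It remains to count. If $\Sigma=2$, we have \eqref{eq:second}, and one more equation unless every leak is metered. If $\Sigma=1$, then either both ends are pinned and we have \eqref{eq:second}, or no bridge vertex is free. In the latter case some leak is not metered, by Lemma~\ref{lem:metered}, and we have the equation from \eqref{eq:conservation}. In each case we have found $\eta$ further equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gauge}, the defect is $|Leak|-\link(\cm)$ plus the dimension of the image of the kernel under $\delta\mapsto\delta S$. For separated models, Lemmas~\ref{lem:lower} and~\ref{lem:upper} compute this dimension.

Let $\cm$ be overlapping. The subtrees spanned by $In$ and $Out$ intersect in a tree $I$. Choose a vertex $u$ of degree at most one in $I$. We claim that every component $C$ of $T-u$ is visible, that is, some path from an input to an output contains $u$ and avoids $C$.

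Since $u\in I$, there are an input and an output outside $C$. This proves the claim if $u$ is a terminal. Otherwise, the inputs meet at least two components of $T-u$, and so do the outputs. If the claim failed, all terminals outside $C$ would lie in a single component $C'$. Then $C$ and $C'$ would both contain inputs and outputs, and $u$ would have degree two in $I$. This proves the claim.

By \eqref{eq:kernel}, every kernel vector therefore has $\delta\chi_T=\delta\chi_{T-u}=0$. Lemma~\ref{lem:spectral} gives $\delta S=0$, which completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} decides generic local identifiability for every bidirectional tree model with at least one input and one output. It also separates the two causes of failure. Leaks that cannot be joined disjointly to terminals allow the state variables to be rescaled. A bridge that is longer than the reach allows deformations that change the scaling invariants $S$.

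Two finer questions are not addressed here. The first is to count the points in a generic fiber of the coefficient map of an identifiable tree model, and so to decide global identifiability. The second is to find which individual parameters of an unidentifiable tree model can be recovered, extending \cite{mam}. The description of the kernel in Section~\ref{sec:trees} may help with the latter. The part of \cite[Question 5.2]{survey} that asks about other graphs also remains open. Our argument relies on the factorization \eqref{eq:path}, which fails once two compartments are joined by more than one path.

\end{document}
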